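# A central limit theorem for the number of linear extensions of a random partial order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sample $n$ independent points from an arbitrary partially ordered probability space, and let $L_n$ be the logarithm of the number of linear extensions of the induced order. We show that the standardized $L_n$ is within Wasserstein distance $Cn^{5/6}(\log n)^2/\operatorname{Var}L_n$ of the standard normal law, where $C$ is an absolute constant. No geometric, mixing or stabilization assumption is made. We then prove that the variance is at least of order $n$ for random $k$-dimensional orders, causal sets and random interval orders, so that in each model the number of linear extensions is asymptotically log-normal. The proof combines a conditionally centered decomposition of $L_n$ with a stability inequality for the coordinate sections of a convex corner.

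**MSC2020 subject classifications:** 60F05; 06A07; 60C05; 52A40

## 1 Introduction

The number $e(P)$ of linear extensions is one of the basic parameters of a finite partial order $P$. Its typical size has been estimated in several random models, but much less is known about its distribution. Alon, Bollobás, Brightwell and Janson (1994) proved that it is asymptotically log-normal for random graph orders, and Bollobás and Brightwell (1997) extended this to a range of edge probabilities tending to zero. Those orders have many elements that are comparable with all others. Such elements cut the order into independent pieces, over which $\log e(P)$ is additive.

The models obtained by sampling points from an ordered space generally have no such decomposition. For the random $k$-dimensional orders of Winkler (1985), Brightwell (1992) showed that $e(P)^{1/n}$ has order $n^{1-1/k}$ and that $\log e(P)$ is concentrated about its mean. Boretsky et al. (2026) estimate the mean of $e(P)$ for $k=2$. The growth of $e(P)$ for random interval orders is studied by McDiarmid, Penman and Iliopoulos (2018) and in the preprints arXiv:2612.26078 and arXiv:2612.36748. We know of no published limit law for these models, and of no published result on the order of the variance.

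We prove one normal approximation bound that holds uniformly over all sampled orders, and more generally over the random posets associated with all poset limits (Janson, 2011). The only property to be checked in a given model is a lower bound on the variance.

The difficulty is that the effect of deleting one element depends on the whole order, and no decay of correlations is available. We write $\log e(P)$, minus its mean, as a sum of $n$ terms, each of which has mean zero given all sample points but one. Jensen and Künsch (1994) and Comets and Janžura (1998) used conditional centering of this kind as a substitute for mixing. Our particular decomposition is a version of that of Chatterjee (2008). Stein's method then reduces the problem to the concentration of a single random variable.

That concentration comes from convexity. We show that changing $m$ elements in any way changes the vector of deletion costs by $O(m^{1/3}\log n)$ in $\ell^3$. The proof uses the chain polytope of Stanley (1986), the square-root coordinates of Klartag (2013), and the method of Maurey (1991) for deriving transport inequalities from the Prékopa–Leindler inequality.

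## 2 Examples of applications

Let $(S,<)$ be a measurable space with a measurable strict partial order. Let $X_1,X_2,\dots$ be independent points of $S$ with law $\mu$. The *sampled order* $P_n$ is the order on $[n]=\{1,\dots,n\}$ in which $i$ is below $j$ when $X_i<X_j$. Repeated points are incomparable.

### 2.1 Random $k$-dimensional orders

Take $S=[0,1]^k$, $k\ge2$, with the coordinatewise order and the uniform law. Then $P_n$ is distributed as the intersection of $k$ independent uniformly random linear orders on $[n]$.

### 2.2 Causal sets and other cone orders

Let $\Gamma\subset\mathbb R^k$, $k\ge2$, be a closed convex cone with non-empty interior and $\Gamma\cap(-\Gamma)=\{0\}$. The associated *cone order* is given by $x<y$ if $y-x\in\Gamma\setminus\{0\}$. The positive orthant gives the previous example. The forward light cone, with $\mu$ uniform on a causal diamond, gives the random causal sets of Bombelli, Lee, Meyer and Sorkin (1987).

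### 2.3 Random interval orders

Let $X_i$ be the closed interval spanned by two independent uniform points of $[0,1]$. Put $x<y$ if the interval $x$ lies strictly to the left of the interval $y$.

## 3 The central limit theorem

### 3.1 Notation, order polytope and chain polytope

For an order $P$ on $[n]$, write $P-j$ for the order with $j$ deleted, and put
$$
v(P)=\frac{e(P)}{n!},\qquad g_j(P)=\log\frac{e(P)}{e(P-j)}.
$$
The element $j$ can be inserted into a linear extension of $P-j$ in at least one and at most $n$ ways. Hence
$$
0\le g_j(P)\le\log n. \tag{1}
$$
The order polytope and the chain polytope of $P$ are
$$
\begin{aligned}
\mathcal O(P)&=\{u\in[0,1]^n: u_i\le u_j\text{ whenever } i<_Pj\},\\
\mathcal C(P)&=\Big\{t\in[0,\infty)^n:\sum_{i\in A}t_i\le1\text{ for every chain }A\Big\}.
\end{aligned}
$$
Both have volume $v(P)$ (Stanley, 1986). The section of $\mathcal C(P)$ by $\{t_j=0\}$ is $\mathcal C(P-j)$.

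We write $N$ for a standard normal variable. The Wasserstein distance $d_W(V,N)$ is the supremum of $|\mathbb Eh(V)-\mathbb Eh(N)|$ over $1$-Lipschitz functions $h$. The letters $c,C$ denote positive constants that may change from line to line. In Section 4 they may depend on the model. In Section 5 they are absolute.

### 3.2 Conditions

Consider a random partial order on $\mathbb N$, with restriction $P_n$ to $[n]$. Put
$$
L_n=\log e(P_n),\qquad \sigma_n^2=\operatorname{Var}L_n.
$$
We use the following conditions.

* **(A1)** The law of the order is invariant under permutations of $\mathbb N$.
* **(A2)** Its restrictions to two disjoint finite sets are independent.
* **(A3)** $\sigma_n^2/\big(n^{5/6}(\log n)^2\big)\to\infty$.

Every sampled order satisfies (A1) and (A2). By Janson (2011), these two conditions describe exactly the random posets generated by poset limits.

### 3.3 Statement of theorems

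**Theorem 1.** *There is an absolute constant $C$ such that, under (A1) and (A2),*
$$
d_W\left(\frac{L_n-\mathbb EL_n}{\sigma_n},\,N\right)\le C\,\frac{n^{5/6}(\log n)^2}{\sigma_n^2} \tag{2}
$$
*for every $n\ge3$ with $\sigma_n>0$. In particular, $L_n$ is asymptotically normal if (A3) also holds.*

**Theorem 2.** *The following bounds hold for all large $n$.*

1. *For any cone order, and any law $\mu$ that is not singular with respect to Lebesgue measure, $\sigma_n^2\ge cn$.*
2. *If moreover $\mu$ is supported on a convex body and has a density there that is bounded away from zero and infinity, then $\sigma_n^2\le Cn$.*
3. *For the random interval order, $\sigma_n^2\ge cn$.*

*In each case, therefore, $L_n$ is asymptotically normal, and the distance in (2) is $O(n^{-1/6}(\log n)^2)$.*

The variance bounds are proved in Section 4, and Theorem 1 is proved in Section 5.

**Remark 1.** Since $C$ is absolute, the ordered space in Theorem 1 may vary with $n$.

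**Remark 2.** Some growth of the variance is needed. Let $S=\{0<1\}$ with equal masses. Then $e(P_n)=B!\,(n-B)!$ with $B$ binomial, and after centering $L_n$ converges in law to $(N^2-1)/2$.

If the space may vary with $n$, even $\sigma_n\to\infty$ is not enough. Spread mass $1-1/n$ uniformly on the chain $[0,1]$ and put mass $1/n$ on an isolated point. Then $L_n/\log n$ has a Poisson limit.

We do not claim that the exponent $5/6$ is optimal, and we do not prove that $\sigma_n^2/n$ converges in Theorem 2.

## 4 Verification of conditions for the examples

Only (A3) has to be checked. For a sampled order, $L_n$ is a bounded symmetric function of $X_1,\dots,X_n$. The orthogonal decomposition of Hoeffding (1948) gives
$$
\sigma_n^2\ge n\operatorname{Var}\big(\mathbb E[L_n\mid X_1]\big)+\binom n2\,\mathbb Ef_2(X_1,X_2)^2. \tag{3}
$$
Here the second-order kernel $f_2(x,y)$ differs from $\mathbb E[L_n\mid X_1=x,X_2=y]$ by the sum of a function of $x$ and a function of $y$. We use the second term for cone orders and the first for interval orders.

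### 4.1 Insertion intervals

Let $Q$ be the order induced by a finite sample $(X_i)$, and let $U$ be uniform on $\mathcal O(Q)$. Write $\langle\cdot\rangle$ and $\|\cdot\|_p$ for expectations and $L^p$ norms with respect to $U$. For $x\in S$ put
$$
U^-(x)=\max\big(\{0\}\cup\{U_i:X_i<x\}\big),\qquad
U^+(x)=\min\big(\{1\}\cup\{U_i:X_i>x\}\big).
$$
Both are order-preserving functions of $x$. Let $I(x)=[U^-(x),U^+(x)]$ and let $\alpha_x$ be its length. Then $\alpha_x$ is a concave function of $U$ and is almost surely positive.

Write $Q+x$ for the order induced by the sample with $x$ added. Integrating out the new coordinates of the order polytope gives
$$
\frac{v(Q+x)}{v(Q)}=\langle\alpha_x\rangle,\qquad
\frac{v(Q+x+y)}{v(Q)}=\langle a_{x,y}\rangle. \tag{4}
$$
Here $a_{x,y}=\alpha_x\alpha_y$ if $x$ and $y$ are incomparable. If $x<y$, then $a_{x,y}=a_{y,x}$ is the area of $\{(u,u')\in I(x)\times I(y):u\le u'\}$.

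For measurable $B\subset S$, let $H_m(B)$ be the size of a longest chain among those of $X_1,\dots,X_m$ that lie in $B$.

**Lemma 1.** *With $Q=P_{m-1}$,*
$$
\mathbb E\int_B\frac{\mu(dx)}{\langle\alpha_x\rangle}\le\mathbb EH_m(B).
$$

*Proof.* By (4) and symmetry, the left side equals
$$
\mathbb E\sum_{j\le m:\,X_j\in B}\frac{e(P_m-j)}{e(P_m)}.
$$
The indices in this sum can be partitioned into $H_m(B)$ antichains. So it suffices to show that $\sum_{j\in A}e(P_m-j)\le e(P_m)$ for every antichain $A$.

This inequality is known (Edelman, Hibi and Stanley, 1989; Sidorenko, 1991). For a short proof, note that the indicator vector of $A$ lies in $\mathcal C(P_m)$. The pyramids with this apex over the facets $\{t_j=0\}$, $j\in A$, have disjoint interiors and volumes $v(P_m-j)/m$. Their total volume is at most $v(P_m)$. ∎

The next lemma says that, for two points with nearly equal insertion intervals, a relation between them halves the number of linear extensions. Define
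$$
Z(x,y)=\log\frac{\langle a_{x,y}\rangle}{\|\alpha_x\|_2\|\alpha_y\|_2},\qquad
\varepsilon_{x,y}=|I(x)\triangle I(y)|,\qquad
\eta_{x,y}=\frac{\langle\varepsilon_{x,y}\rangle}{\langle\alpha_x\rangle}.
$$

**Lemma 2.** *There are absolute constants $C_0,\eta_0>0$ with the following properties.*

1. *Always $Z(x,y)\le0$. If $x,y$ are incomparable, then $Z(x,y)\ge-C_0$.*
2. *If $\eta_{x,y}\le\eta_0$, then $|Z(x,y)-\log\kappa|\le1/20$, where $\kappa=1/2$ for comparable $x,y$ and $\kappa=1$ otherwise.*

*Proof.* The bound $Z\le0$ follows from $a_{x,y}\le\alpha_x\alpha_y$ and Cauchy–Schwarz.

Since $\alpha_x$ is concave, the Brunn–Minkowski inequality shows that $t\mapsto\mathbb P_U(\alpha_x>t)$ is log-concave. It equals $1$ at $t=0$. Choose $t_x>0$ with
$$
\mathbb P_U(\alpha_x\ge t_x)\ge\tfrac34\ge\mathbb P_U(\alpha_x>t_x).
$$
Then $\mathbb P_U(\alpha_x>t)\le(3/4)^{t/t_x}$ for $t\ge t_x$, and so
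$$
\tfrac34t_x\le\langle\alpha_x\rangle\le\|\alpha_x\|_2\le\|\alpha_x\|_3\le Ct_x \tag{5}
$$
with an absolute constant. Also $\langle\alpha_x\alpha_y\rangle\ge t_xt_y/2$. This proves the first assertion.

For the second, abbreviate $\varepsilon=\varepsilon_{x,y}$ and suppose that $\eta=\eta_{x,y}\le1$. We have $|\alpha_x-\alpha_y|\le\varepsilon\le\alpha_x+\alpha_y$. Hence $\langle\alpha_y\rangle\le2\langle\alpha_x\rangle$, and (5) gives $\|\varepsilon\|_3\le C\langle\alpha_x\rangle$. By Hölder's inequality,
$$
\|\varepsilon\|_2\le\|\varepsilon\|_1^{1/4}\|\varepsilon\|_3^{3/4}\le C\eta^{1/4}\|\alpha_x\|_2.
$$
Replacing $I(y)$ by $I(x)$ in the definition of $a_{x,y}$ shows that $|a_{x,y}-\kappa\alpha_x^2|\le\alpha_x\varepsilon$. Therefore
$$
\langle a_{x,y}\rangle=\big(\kappa+O(\eta^{1/4})\big)\|\alpha_x\|_2^2,\qquad
\|\alpha_y\|_2=\big(1+O(\eta^{1/4})\big)\|\alpha_x\|_2,
$$
with absolute implied constants. ∎

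### 4.2 Cone orders: the lower bound

Since $\mu$ is not singular, there is a bounded Borel set $B$ of positive Lebesgue measure such that the restriction of $\mu$ to $B$ has a density bounded above and below by positive constants. Fix an interior point $a$ of $\Gamma$.

We need two elementary estimates. First, after a linear change of coordinates $\Gamma$ lies in the positive orthant. The expected number of $r$-element chains in $B$ is thus at most $(Cn)^r/(r!)^k$, which yields
$$
\mathbb EH_n(B)\le Cn^{1/k}. \tag{6}
$$
Second, let $\psi:\mathbb R^k\to[0,1]$ be measurable and order-preserving. Integration along lines parallel to $a$ gives
$$
\int_B\big[\psi(z+u'a)-\psi(z+ua)\big]\,dz\le C(u'-u),\qquad u\le u'. \tag{7}
$$

**A four-point configuration.** Since $\mathbb R^k\setminus\{0\}$ is connected, the open cone $\mathbb R^k\setminus(\Gamma\cup-\Gamma)$ is not empty. Choose $b$ in it so long that $b+a$ and $b-a$ also belong to it. Let $h_1,h_2,h_3,h_4$ be independent and uniform on small balls about $0,a,b,a+b$ respectively. If the balls are small enough, then $h_1<h_2$ and $h_3<h_4$, while $(h_1,h_4)$ and $(h_3,h_2)$ are incomparable pairs.

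Let $z$ be uniform on $B$, and let $z$, the $h_i$ and the sample be independent. For a small $\delta>0$ put
$$
s=\delta n^{-1/k},\qquad p_i=z+sh_i,\qquad G=\{p_1,\dots,p_4\in B\}.
$$
Continuity of translation in $L^1$ gives $\mathbb P(G)\to1$. For a function $F$ of two variables define
$$
\square F=F(p_1,p_4)+F(p_3,p_2)-F(p_1,p_2)-F(p_3,p_4).
$$
This expression vanishes when $F$ depends on only one of its variables. Take $Q$ to be the order induced by $X_3,\dots,X_n$. Then (4) shows that
$$
\square f_2=\mathbb E_Q[\square Z], \tag{8}
$$
where $\mathbb E_Q$ averages over these $n-2$ points.

**The insertion intervals are close.** Let $(p_i,p_j)$ be one of the four pairs in $\square$. Choose $\lambda$ such that $-\lambda a<h<\lambda a$ for all $h$ in the four balls. Then
$$
\varepsilon_{p_i,p_j}\le\sum_{\pm}\big[U^\pm(z+s\lambda a)-U^\pm(z-s\lambda a)\big].
$$
By (7), $\mathbb E\langle\varepsilon_{p_i,p_j}\rangle\le Cs$. The law of $p_i$, restricted to $B$, is at most $C\mu$. So Lemma 1 and (6) give $\mathbb E[1_G/\langle\alpha_{p_i}\rangle]\le Cn^{1/k}$. By Cauchy–Schwarz,
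$$
\mathbb E\big[1_G\sqrt{\eta_{p_i,p_j}}\,\big]\le C\sqrt\delta, \tag{9}
$$
with $C$ independent of $\delta$ and $n$.

**Conclusion.** By Lemma 2, we always have $\square Z\ge-2C_0$. If $\eta\le\eta_0$ for all four pairs, then $\square Z\ge2\log2-1/5>1$. Thus (8), (9) and Markov's inequality give
$$
\mathbb E[1_G\,\square f_2]\ge\mathbb P(G)-C\sqrt\delta\ge\tfrac12
$$
for a fixed small $\delta$ and all large $n$.

On $B\times B$, the law of each pair $(p_i,p_j)$ is at most $Cs^{-k}\mu\otimes\mu$. Consequently
$$
\tfrac14\le\mathbb E\big[1_G(\square f_2)^2\big]\le Cs^{-k}\,\mathbb Ef_2(X_1,X_2)^2.
$$
Since $s^k=\delta^k/n$, inequality (3) gives $\sigma_n^2\ge cn$. This proves part 1 of Theorem 2.

### 4.3 Cone orders: the upper bound

Now take $B$ to be the convex body that supports $\mu$. Let $Q=P_{n-1}$ and $R=n^{1/k}\langle\alpha_{X_n}\rangle$. By (4), $L_n-\log R$ does not depend on $X_n$. The inequality of Efron and Stein (1981) therefore gives
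$$
\sigma_n^2\le n\,\mathbb E(\log R)^2.
$$
Lemma 1 and (6) show that $\mathbb ER^{-1}\le C$. It remains to bound the upper tail of $R$.

Since $R\le n^{1/k}$, it suffices to bound $\mathbb P(R>t^2)$ for $1\le t\le n^{1/(2k)}$. Put $s=tn^{-1/k}$, so that $s\le1/t$. The set $D=\{y:0<y<a\}$ is bounded and has non-empty interior. By convexity of $B$, the set $X_n+sD$ lies in $B$ except with probability $Cs$. When it does, it contains a point of $Q$ except with conditional probability $\exp(-ct^k)$.

If $X_i$ is such a point, then $U^+(X_n)\le U_i\le U^-(X_n+sa)$. Hence
$$
\langle\alpha_{X_n}\rangle\le\langle U^-(X_n+sa)-U^-(X_n)\rangle.
$$
By (7), the right side has mean at most $Cs$. The event $R>t^2$ is the event $\langle\alpha_{X_n}\rangle>ts$, and so
$$
\mathbb P(R>t^2)\le Cs+\exp(-ct^k)+C/t\le C/t.
$$
Thus $\mathbb E(\log R)^2\le C$, which proves part 2.

### 4.4 Random interval orders

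Take $Q=P_{n-1}$ and $F(x)=\mathbb E\log\langle\alpha_x\rangle$. By (3) and (4), $\sigma_n^2\ge n\operatorname{Var}F(X_1)$. We find two sets of fixed positive measure on which the averages of $F$ differ by a constant.

The intervals containing $1/2$ form an antichain $B$ with $\mu(B)=1/2$. By Lemma 1 and Jensen's inequality, the $\mu$-average of $F$ on $B$ is at least $-\log2$.

Next let $\delta=1/100$ and $B'=\{[l,r]:l\le1/2,\ r-l\le\delta\}$. Then $\mu(B')=\delta$, and $l$ is uniform on $[0,1/2]$ given $B'$. We have $U^-([l,r])=\psi(l)$ for a non-decreasing function $\psi$ with values in $[0,1]$.

Fix $[l,r]\in B'$. With probability $1-(1-\delta^2)^{n-1}$, some interval of $Q$ lies inside $(l+\delta,l+2\delta)$. In that case $\alpha_{[l,r]}\le\psi(l+2\delta)-\psi(l)$. The average of $\mathbb E\langle\alpha_x\rangle$ on $B'$ is therefore at most $4\delta+o(1)$. By Jensen's inequality, the average of $F$ on $B'$ is at most $-\log20$ for large $n$.

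Hence $\operatorname{Var}F(X_1)\ge c$, which proves part 3.

## 5 Proof of the central limit theorem

Sections 5.1 and 5.2 establish two deterministic inequalities. They are applied in Section 5.3.

### 5.1 A stability inequality for convex corners

A *convex corner* is a compact convex set $K\subset[0,\infty)^n$ with non-empty interior that is closed under decreasing any coordinate towards zero. Chain polytopes are convex corners. Put
$$
\rho_j(K)=\frac{\operatorname{vol}_{n-1}(K\cap\{t_j=0\})}{\operatorname{vol}_n(K)}.
$$

**Lemma 3.** *Let $K'\subset K$ be convex corners in $\mathbb R^n$, $n\ge2$, and let $\delta_j=|\log\rho_j(K)-\log\rho_j(K')|$. Then*
$$
\sum_{j=1}^n\min(\delta_j,\delta_j^3)\le C\log\frac{\operatorname{vol}K}{\operatorname{vol}K'}.
$$

*Proof.* Write $D=\log(\operatorname{vol}K/\operatorname{vol}K')$. Let $V$ and $V'$ be uniform on $K$ and $K'$. We first show that their one-dimensional marginals are close for the transport cost
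$$
\omega(t,t')=2\log\cosh\Big(\frac14\log\frac t{t'}\Big),\qquad t,t'>0.
$$

The set $M=\{s\in(0,\infty)^n:(s_1^2,\dots,s_n^2)\in K\}$ is convex. This follows from the convexity of $s\mapsto s^2$ and the fact that $K$ is a convex corner. The vector $(\sqrt{V_j})_{j\le n}$ has density
$$
p(s)=\frac{2^n}{\operatorname{vol}K}\,1_M(s)\prod_js_j.
$$
For $s,s'\in M$ we have $(s_j+s_j')/(2\sqrt{s_js_j'})=\cosh\big(\tfrac12\log(s_j/s'_j)\big)$, and therefore
$$
p\Big(\frac{s+s'}2\Big)=\sqrt{p(s)p(s')}\,\exp\Big(\frac12\sum_j\omega(s_j^2,s_j'^2)\Big).
$$

The Prékopa–Leindler inequality states that non-negative functions with $h((s+s')/2)^2\ge h_0(s)h_1(s')$ satisfy $(\int h)^2\ge\int h_0\int h_1$. Let $\phi_j,\psi_j$ be bounded continuous functions on $(0,\infty)$ with $\phi_j(t)+\psi_j(t')\le\omega(t,t')$. Apply the inequality with
$$
h=p,\qquad h_0(s)=p(s)\exp\sum_j\phi_j(s_j^2),\qquad h_1(s)=p(s)\exp\sum_j\psi_j(s_j^2).
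$$
This gives
$$
\mathbb E\exp\Big(\sum_j\phi_j(V_j)\Big)\;\mathbb E\exp\Big(\sum_j\psi_j(V_j)\Big)\le1.
$$
The second factor is at least $\exp(-D)\,\mathbb E\exp\sum_j\psi_j(V_j')$. By Jensen's inequality,
$$
\sum_j\big[\mathbb E\phi_j(V_j)+\mathbb E\psi_j(V_j')\big]\le D.
$$

Take the supremum over $(\phi_j,\psi_j)$, separately for each $j$. By Kantorovich duality, the $j$th supremum is the minimum of $\mathbb E\,\omega(V_j,V_j')$ over all couplings of $V_j$ and $V'_j$. Since $\omega$ is a convex function of $\log t-\log t'$, the quantile coupling attains this minimum. Both facts can be found in Villani (2003, Chapters 1 and 2). Writing $q_j,q_j'$ for the two quantile functions, we obtain
$$
\sum_j\int_0^1\omega\big(q_j(u),q_j'(u)\big)\,du\le D. \tag{10}
$$

We now recover $\rho_j$ from the small quantiles. The density of $V_j$ is non-increasing on $[0,\infty)$, and it is log-concave by Brunn's theorem. It is therefore right-continuous at $0$, where its value is $\rho=\rho_j(K)$. A log-concave density has a non-decreasing hazard rate. Hence
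$$
1-\exp(-\rho t)\le\mathbb P(V_j\le t)\le\rho t.
$$
For $0<u\le1/2$ it follows that
$$
u\le\rho\,q_j(u)\le-\log(1-u)\le u\exp(u).
$$
The same bounds hold for $K'$. Thus
$$
\Big|\log\frac{q_j(u)}{q_j'(u)}\Big|\ge\delta_j-u\ge\frac{\delta_j}2
\qquad\text{for }0<u\le\tfrac12\min(\delta_j,1).
$$
The $j$th integral in (10) is therefore at least $\min(\delta_j,1)\log\cosh(\delta_j/8)$. This is at least $c\min(\delta_j,\delta_j^3)$. ∎

### 5.2 Bounds on deletion costs

From now on $n\ge3$ and $\ell=\log n\ge1$. The symbol $|\cdot|_p$ denotes the $\ell^p$ norm on $\mathbb R^n$, and $g(P)=(g_1(P),\dots,g_n(P))$.

**Lemma 4.** *Suppose that two orders $P,P'$ on $[n]$ have the same restriction to a set $A$ of $n-m$ elements. Then*
$$
|g(P)-g(P')|_3\le C\ell\,m^{1/3}.
$$

*Proof.* Let $Q$ be the order that agrees with $P$ on $A$ and in which all elements outside $A$ are isolated. Every chain of $Q$ is a chain of $P$, so $\mathcal C(P)\subset\mathcal C(Q)$. By (1),
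$$
e(Q)=\frac{n!}{(n-m)!}\,e(P|_A)\le n^me(P).
$$
Moreover $\rho_j(\mathcal C(P))=n\exp(-g_j(P))$, and likewise for $Q$. Lemma 3 therefore applies with $\delta_j=|g_j(P)-g_j(Q)|$ and gives $\sum_j\min(\delta_j,\delta_j^3)\le Cm\ell$.

By (1), $\delta_j\le\ell$, so $\delta_j^3\le\ell^2\min(\delta_j,\delta_j^3)$. Hence $|g(P)-g(Q)|_3\le C\ell m^{1/3}$. The same bound holds for $P'$, and the triangle inequality completes the proof. ∎

### 5.3 Proof of Theorem 1

We first reduce to orders sampled from a finite space. Fix $n$. Given $P_r$, sample $n$ of its elements uniformly with replacement. For an order $\pi$ on $[n]$, consider the conditional probability that this sample induces $\pi$. By (A1) its mean is $\mathbb P(P_n=\pi)+O(n^2/r)$, and by (A2) its variance is $O(n^2/r)$.

There are only finitely many $\pi$. Letting $r\to\infty$, we see that the law of $P_n$ is a limit of laws of orders sampled from deterministic finite posets. Both sides of (2) are continuous in the law of $P_n$ wherever $\sigma_n>0$.

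We may thus assume that $P_n=P(X)$ is induced by a sample $X=(X_1,\dots,X_n)$ from a law $\mu$ on a finite poset $S$. For $x\in S^n$ write $f(x)=\log e(P(x))$ and $g_j(x)=g_j(P(x))$. Abbreviate $\sigma=\sigma_n$. By the definition of $g_j$,
$$
f(x)-g_j(x)\ \text{ does not depend on }x_j. \tag{11}
$$

#### 5.3.1 A conditionally centered decomposition

Fix $x\in S^n$ and $t\in(0,1)$. Let $\beta_1,\dots,\beta_n$ be independent Bernoulli variables with mean $t$, and let $X'$ be an independent sample from $\mu^{\otimes n}$. Put $Y_i=x_i$ if $\beta_i=1$ and $Y_i=X_i'$ otherwise. Write $\mathbb E_t$ for expectation over $\beta$ and $X'$. Define
$$
w_j=\frac{\beta_j-t}{t(1-t)},\qquad
\xi_j(x)=\int_0^1\mathbb E_t\big[w_j\,g_j(Y)\big]\,dt.
$$
For any function $h$ on $S^n$,
$$
\mathbb E_t[w_jh(Y)]=\mathbb E_t[h(Y)\mid\beta_j=1]-\mathbb E_t[h(Y)\mid\beta_j=0]. \tag{12}
$$

By (1) and (12), $|\xi_j|\le\ell$. Averaging the right side of (12) over $x_j\sim\mu$ gives zero. Hence $\xi_j$ is conditionally centered:
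$$
\mathbb E\big[\xi_j(X)\mid X_i,\ i\ne j\big]=0. \tag{13}
$$
By (11) and (12), we may replace $g_j$ by $f$ in the definition of $\xi_j$. Since $\sum_j\mathbb E_t[w_jf(Y)]=\frac d{dt}\mathbb E_tf(Y)$, it follows that
$$
\sum_{j=1}^n\xi_j(x)=f(x)-\mathbb Ef(X). \tag{14}
$$

Now put
$$
T(x)=\sum_{j=1}^n\xi_j(x)g_j(x).
$$
By (11), (13) and (14), $\mathbb ET(X)=\sum_j\mathbb E[\xi_j(X)f(X)]=\sigma^2$.

#### 5.3.2 Concentration of $T$

Suppose that $x$ and $\tilde x$ differ in $m$ coordinates. Lemma 4 and Hölder's inequality give
$$
|g(x)-g(\tilde x)|_1\le C\ell\,n^{2/3}m^{1/3}.
$$
Construct $Y$ and $\tilde Y$ from $x$ and $\tilde x$ with the same $\beta$ and $X'$. They differ in at most $m$ coordinates. Also $\mathbb E_t|w_j|^{3/2}=t^{-1/2}+(1-t)^{-1/2}$. Therefore, by Hölder's inequality, Lemma 4 and Jensen's inequality,
$$
\begin{aligned}
|\xi(x)-\xi(\tilde x)|_1
&\le\int_0^1\mathbb E_t\big[\,|w|_{3/2}\,|g(Y)-g(\tilde Y)|_3\big]\,dt\\
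&\le C\ell\,m^{1/3}n^{2/3}\int_0^1\big(t^{-1/2}+(1-t)^{-1/2}\big)^{2/3}dt .
\end{aligned}
$$
The last integral is finite. Since $|\xi_j|$ and $g_j$ are at most $\ell$, we conclude that
$$
|T(x)-T(\tilde x)|\le C\ell^2n^{2/3}m^{1/3}. \tag{15}
$$

Let $\tau$ be a median of $T(X)$, and let $d(x)$ be the Hamming distance from $x$ to the set $\{T\le\tau\}$. Changing one coordinate changes $d$ by at most one, so the Efron–Stein inequality gives $\operatorname{Var}d(X)\le n/2$. Since $d(X)=0$ with probability at least $1/2$, we also have $\operatorname{Var}d(X)\ge(\mathbb Ed(X))^2/2$. Hence $\mathbb Ed(X)\le\sqrt n$.

By (15) and Jensen's inequality,
$$
\mathbb E(T(X)-\tau)_+\le C\ell^2n^{2/3}\big(\mathbb Ed(X)\big)^{1/3}\le C\ell^2n^{5/6}.
$$
The same argument applies to $(\tau-T(X))_+$. Since $\mathbb ET(X)=\sigma^2$,
$$
\mathbb E|T(X)-\sigma^2|\le2\,\mathbb E|T(X)-\tau|\le C\ell^2n^{5/6}. \tag{16}
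$$

#### 5.3.3 Normal approximation

Let $W=(f(X)-\mathbb Ef(X))/\sigma$. For a $1$-Lipschitz function $h$, the Stein equation
$$
\varphi'(y)-y\varphi(y)=h(y)-\mathbb Eh(N)
$$
has a solution with $\|\varphi'\|_\infty\le1$ and $\|\varphi''\|_\infty\le2$ (Chen, Goldstein and Shao, 2011, Lemma 2.4).

By (11), the variable $W_j=W-g_j(X)/\sigma$ does not depend on $X_j$. So (13) gives $\mathbb E[\xi_j(X)\varphi(W_j)]=0$. Using (14) and Taylor's formula,
$$
\mathbb E[W\varphi(W)]
=\frac1\sigma\sum_j\mathbb E\big[\xi_j(X)\big(\varphi(W)-\varphi(W_j)\big)\big]
=\frac1{\sigma^2}\mathbb E\big[T(X)\varphi'(W)\big]+\mathcal R,
$$
where
$$
|\mathcal R|\le\frac1{\sigma^3}\sum_j\mathbb E\big[|\xi_j(X)|\,g_j(X)^2\big]\le\frac{n\ell^3}{\sigma^3}.
$$
Put $\theta=n^{5/6}\ell^2/\sigma^2$. By (16),
$$
d_W(W,N)\le\frac{\mathbb E|T(X)-\sigma^2|}{\sigma^2}+\frac{n\ell^3}{\sigma^3}\le C\theta+n^{-1/4}\theta^{3/2}.
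$$
This proves (2) when $\theta\le1$. When $\theta>1$, it follows from $d_W(W,N)\le\mathbb E|W|+\mathbb E|N|\le2$. ∎
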